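\documentclass[oneside]{amsart}
\usepackage[letterpaper,body={14.0cm,22.0cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\Ho}{\operatorname{H}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tra}{\operatorname{tra}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The Schur multiplier of a product of normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J06, 20D15, 20F14}
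\keywords{Schur multiplier, product of normal subgroups, exponent, nilpotent multiplier, chessboard complex}

\begin{abstract}
We study the Schur multiplier of a product of normal subgroups which need not commute. Every finite $p$-group embeds in a product of elementary abelian normal subgroups so that restriction is surjective both on the Schur multiplier and on the whole mod $p$ cohomology ring. Thus, unlike that of a central product, the multiplier is not controlled by the factors. Its exponent nevertheless divides $m\exp G$, where $G$ is the product and $m$ depends only on the exponents of the factors. For $n$ abelian factors of given odd prime power exponent we find the largest possible exponent of the multiplier, exactly on long intervals of $n$ and within a factor $p$ for all $n\ge3$. We also show that if $G/\Z_c(G)$ is locally finite of exponent $q$, then the exponent of $\gamma_{c+1}(G)$ is bounded in terms of $q$ alone.
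\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ we write $\M(G)=\Ho^2(G,\mathbb{C}^*)$ for its Schur multiplier. Schur \cite{Sch} expressed the multiplier of a direct product in terms of the factors. For a central product, Wiegold \cite{W} found a tensor product of quotients of the factors inside $\M(G)$, and Eckmann, Hilton and Stammbach \cite{EHS} extended his result. Hatui, Vermani and Yadav \cite{HVY} bounded $\Ho^2(G,D)$ on both sides by groups built from the factors, for every divisible abelian group $D$ with trivial action.

In this paper we drop the requirement that the factors commute, and consider an arbitrary product $G=H_1\cdots H_n$ of normal subgroups. A central product of elementary abelian $p$-groups is again elementary abelian. Without commutation, the same factors already produce the cohomology of every finite $p$-group.

\begin{thma}
Every finite $p$-group $H$ is a subgroup of a finite $p$-group $G$ with the following properties:

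(i) $G$ is a product of elementary abelian normal subgroups;

(ii) $\res:\Ho^2(G,D)\to\Ho^2(H,D)$ is surjective for every divisible abelian group $D$ with trivial action;

(iii) $\res:\Ho^s(G,\F_p)\to\Ho^s(H,\F_p)$ is surjective for every $s$.
\end{thma}

So no function of the exponents of the factors bounds $\exp\M(G)$, and one should compare it with $\exp G$ instead. The conjecture that $\exp\M(G)$ divides $\exp G$ is false \cite{BKW,VL}. Mann \cite{Ma} and Moravec \cite{Mo} used the solution of the restricted Burnside problem to show that $\exp\M(G)$ is at least bounded in terms of $\exp G$.

Call a positive integer $m$ \emph{admissible} for a group $Q$ if $\exp Q$ divides $m$ and $x\mapsto x^m$ is a homomorphism on every central extension of $Q$. Let $u(Q)$ be the least integer which is admissible for every subgroup of $Q$. This is a version, inherited by subgroups, of the exponent of Sambonet's unitary cover \cite{S1}. For locally finite $Q$ of finite exponent, it exists and is bounded in terms of $\exp Q$. For abelian $Q$ it divides $2\exp Q$, and it equals $\exp Q$ when that number is odd (Lemma \ref{basic}).

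Recall that the $c$-nilpotent multiplier of $G=F/R$, with $F$ free, is
\[\M^{(c)}(G)=(R\cap\gamma_{c+1}(F))/[R,{}_cF],\]
and that $\M^{(1)}(G)\cong\M(G)$ for finite $G$. The first bound below is linear in $\exp G$ and does not involve the number of factors.

\begin{thmb}
Let a finite group $G$ be the product of normal subgroups $H_1,\dots,H_n$, and put $m=\lcm(u(H_1),\dots,u(H_n))$.

(i) $\exp\M^{(c)}(G)$ divides $m\exp G$ for every $c\ge1$.

(ii) If $G$ is a $p$-group of class $k\ge1$, then $\exp\M(G)$ divides $m\,p^{\lfloor\log_p((k+1)/2)\rfloor}$.
\end{thmb}

The construction behind Theorem A shows that the second bound is attained. For a power $e>1$ of $p$, let $\mu(n,e)$ be the largest value of $\exp\M(G)$, where $G$ runs over the finite products of $n$ abelian normal subgroups of exponent dividing $e$.

\begin{cor}\label{exact}
If $p$ is odd and $n\ge3$, then
\[e\,p^{\lfloor\log_p((n+1)/4)\rfloor}\le\mu(n,e)\le e\,p^{\lfloor\log_p((n+1)/2)\rfloor}.\]
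In particular, $\mu(n,e)=e\,p^a$ whenever $4p^a-1\le n\le2p^{a+1}-2$. For $p=2$ the two inequalities hold with the upper bound doubled.
\end{cor}

The independence of $c$ in Theorem B(i) is a general phenomenon. Mann's theorem was known to extend to the pair $G/\Z_c(G)$, $\gamma_{c+1}(G)$ with a bound depending on $c$; see \cite[Lemma 2.1]{DMS}. We remove that dependence.

\begin{thmc}
Let $Q$ be a locally finite group of exponent $q$, and let $c\ge1$. If $G/W\cong Q$ for a normal subgroup $W\le\Z_c(G)$, then $\exp\gamma_{c+1}(G)$ divides $u(Q)$. In particular, this exponent and $\exp\M^{(c)}(Q)$ are bounded in terms of $q$ alone. Moreover, if $Q\ne1$ is a finite $p$-group with $p$ odd, then

(i) $u(Q)$ divides $q\,p^{\lfloor\log_{p-1}k\rfloor}$, where $k$ is the class of $Q$;

(ii) $u(Q)$ divides $p^{l+d-1}$, where $d$ is the derived length of $Q$ and $l$ is the length of any normal series of $Q$ with factors of exponent $p$.
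\end{thmc}

For comparison, Ellis \cite{El} bounded $\exp\gamma_{c+1}(G)$ by $q^{\lceil k/2\rceil}$, and Xing and Zheng \cite{XZ} recently bounded it by $q^{1+\lceil\log_p((k+1)/(2p-1))\rceil}$. Mashayekhy, Hokmabadi and Mohammadzadeh \cite{MHM} bounded $\exp\M^{(c)}(Q)$ by $q\,p^{(k-1)\lfloor\log_pk\rfloor}$. The bound of \cite{XZ} can be better than (i) when $q=p$ or $k$ is small, but (i) is linear in $q$ and polynomial in $k$. For $c=1$, Sambonet \cite{S1} proved the bound $q^d$. When $Q$ has a series with $p^l=q$, assertion (ii) replaces this by $p^{d-1}q$.

We have not been able to decide whether $\exp\M(G)$ is bounded by a fixed power of $\exp G$ for all finite groups $G$, which is the main open problem on this subject. By Theorem C and Lemma \ref{basic}(v), such a bound would pass to all nilpotent multipliers, with the power increased by at most one.

The bounds come from power maps on central extensions, a method used in \cite{Ma,Mo,S1}. The construction is combinatorial, and its main ingredient is the connectivity of chessboard complexes. Section 2 collects the known facts that we need. The theorems are proved in Section 3, and Section 4 contains examples which test their hypotheses and bounds.

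\section{Notations and preliminaries}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $X^m$ is the subgroup generated by the $m$-th powers in $X$. Every finite group $G$ has a Schur cover, that is, a central extension $X$ whose kernel lies in $X'$ and is isomorphic to $\M(G)$. If $G$ is a $p$-group, so is $X$. Conversely, if $X$ is finite and $Z\le\Z(X)\cap X'$, then $\Hom(Z,\mathbb{C}^*)$ embeds in $\M(X/Z)$ by transgression.

The Hall--Petresco formula \cite[III.9.4]{Hu} states that
\begin{equation}\label{HP}
x^My^M=(xy)^M\,c_2^{\binom M2}\cdots c_M^{\binom MM},\qquad c_i\in\gamma_i(\gen{x,y}).
\end{equation}
We apply it when $M$ is a power of $p$. If $1\le i\le M$ and $p^j$ is the largest power of $p$ dividing $i$, then the largest power of $p$ dividing $\binom Mi$ is $M/p^j$.

The next lemma is essentially known. Part (ii) goes back to Schur, and parts (iii)--(v) are forms of results in \cite{Mo,S1}.

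\begin{lemma}\label{basic}
Let $Q$ be a locally finite group of exponent $q$.

(i) The admissible integers for $Q$ are the positive multiples of the least one.

(ii) If $Q$ is finite, then $u(Q)$ divides $|Q|$.

(iii) If $Q$ is abelian, then $u(Q)$ divides $2q$, and $u(Q)=q$ if $q$ is odd.

(iv) If $N$ is normal in $Q$, then $u(Q)$ divides $u(N)\,u(Q/N)$.

(v) $u(Q)$ exists and divides $q\exp\M(R(2,q))$, where $R(2,q)$ is the largest finite $2$-generator group of exponent $q$.
\end{lemma}

\begin{proof}
The power maps in question take central values. So sums and positive differences of admissible integers are admissible, which gives (i). For (ii), the transfer into a central subgroup of index $r$ is the $r$-th power map. For (iii), a central extension of an abelian group of exponent dividing $q$ satisfies $(xy)^m=x^my^m[y,x]^{\binom m2}$ and $[y,x]^q=1$.

For (iv), put $a=u(N)$ and $b=u(Q/N)$. Let $X$ be a central extension of $S\le Q$, and let $Y$ be the preimage of $S\cap N$. The $a$-th power map is a homomorphism $Y\to\Z(X)$, so it kills $[Y,X]$. As $X/[Y,X]$ is a central extension of $SN/N$, for $x,y\in X$ we have $(xy)^b=x^by^bw$ with $x^b,y^b\in Y$ and $w\in[Y,X]$. Now take $a$-th powers.

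For (v), the group $R(2,q)$ exists by the solution of the restricted Burnside problem \cite{Z1,Z2}. Write it as $F/K$, with $F$ free on $a,b$. Let $x,y$ lie in a central extension of a subgroup of $Q$. The homomorphism $a\mapsto x$, $b\mapsto y$ sends $K$ into the centre, and so kills $[K,F]$. Since $b^{-q}a^{-q}(ab)^q\in K\cap F'$, Hopf's formula shows that the order of $y^{-q}x^{-q}(xy)^q$ divides $\exp\M(R(2,q))$. All three factors are central, and (v) follows.
\end{proof}

The chessboard complex $\Delta_{k,n}$ has vertex set $\{1,\dots,k\}\times\{1,\dots,n\}$. Its faces are the sets of vertices with no two in the same row or column. We need a theorem of Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c \cite{BLVZ}.

\begin{thm}\label{chess}
The complex $\Delta_{k,n}$ is $(\nu-2)$-connected, where $\nu$ is the least of $k$, $n$ and $\lfloor(k+n+1)/3\rfloor$. In particular, $\widetilde{\Ho}_{k-2}(\Delta_{k,n},\mathbb{Z})=0$ if $n\ge2k-1$.
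\end{thm}

\section{Proofs}

We begin with the construction. Fix a power $e>1$ of $p$ and integers $N\ge1$ and $n\ge2N-1$. Put $\Lambda=\mathbb{Z}/e\mathbb{Z}$. All tensor products are over $\Lambda$.

Let $T_k$ be the set of $k$-tuples of distinct elements of $\{1,\dots,n\}$. For $f:T_k\to\mathbb{Z}$ and $1\le r\le k$, let $d_rf:T_{k-1}\to\mathbb{Z}$ be obtained by summing $f$ over all possible $r$-th entries. The following functions are ordered analogues of the integral designs of Graver and Jurkat \cite{GJ}.

\begin{lemma}\label{design}
There are functions $f_k:T_k\to\mathbb{Z}$, $0\le k\le N$, such that $f_0=1$ and $d_rf_k=f_{k-1}$ whenever $1\le r\le k$.
\end{lemma}

\begin{proof}
Let $f_1$ be the indicator function of a point. Let $2\le k\le N$ and suppose that $f_0,\dots,f_{k-1}$ have been found. For a proper subset $S=\{r_1<\dots<r_s\}$ of $\{1,\dots,k\}$, define
\[c_S=\sum_{(i_1,\dots,i_s)\in T_s}f_s(i_1,\dots,i_s)\,[(r_1,i_1),\dots,(r_s,i_s)]\]
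in the augmented chain complex of $\Delta_{k,n}$. By the induction hypothesis,
\[\partial c_S=\sum_{j=1}^s(-1)^{j-1}c_{S\setminus\{r_j\}}.\]
Thus $S\mapsto c_S$ is a chain map from the boundary of a $(k-1)$-simplex, and
\[\sum_{r=1}^k(-1)^{r-1}c_{\{1,\dots,k\}\setminus\{r\}}\]
is a reduced $(k-2)$-cycle. By Theorem \ref{chess}, it is the boundary of a chain
\[\sum_{(i_1,\dots,i_k)\in T_k}f_k(i_1,\dots,i_k)\,[(1,i_1),\dots,(k,i_k)].\]
Comparing the coefficients of the faces which miss row $r$ gives $d_rf_k=f_{k-1}$.
\end{proof}

Consider the free associative $\Lambda$-algebra on $x_1,\dots,x_n$, modulo all words containing a repeated letter. This algebra is familiar from Milnor's work on link groups \cite{Mi}. Put $t=x_1+\dots+x_n$, and let $B=\bigoplus_iB_i$ be its quotient by the relations $tx_j=x_jt$ for $1\le j\le n$, graded by length. So $t$ is central in $B$. The next lemma shows that large powers of $t$ survive.

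\begin{lemma}\label{functional}
There is a $\Lambda$-linear map $\lambda:B_N\to\Lambda$ with $\lambda(t^N)=1$.
\end{lemma}

\begin{proof}
Regard $f_k$ as a function on words of length $k$, equal to zero on words with a repeated letter. Let $\lambda$ be the linear extension of $f_N$, reduced modulo $e$. If $v,w$ are words of total length $N-1$, Lemma \ref{design} gives $\lambda(vtw)=f_{N-1}(vw)$. This does not depend on the position at which $t$ is inserted in $vw$. Hence $\lambda$ kills every element $v(tx_j-x_jt)w$ of degree $N$, and is defined on $B_N$. Finally, $\lambda(t^N)$ is the sum of the values of $f_N$, which is $f_0=1$.
\end{proof}

By a \emph{filtered module} we mean a finite $\Lambda$-module $V$ with submodules $V=V_0\supseteq V_1\supseteq\cdots$ such that $V_i=0$ for $i>N$. Define
\[\widehat V=\Big(\bigoplus_{i\ge0}V_i\otimes B_i\Big)\Big/\gen{\,v\otimes b-v\otimes tb\mid i\ge0,\ v\in V_{i+1},\ b\in B_i\,},\]
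where $v\otimes b$ lies in the $i$-th summand and $v\otimes tb$ in the next one. This variant of the Rees construction is an additive functor of $V$. Define natural maps
\[\iota:V\to\widehat V,\quad v\mapsto v\otimes1,\qquad\qquad
\rho:\widehat V\to V,\quad v\otimes b\mapsto\lambda(t^{N-i}b)\,v,\]
where $v\in V_i$, $b\in B_i$ and $i\le N$ in the second formula. The map $\rho$ respects the defining relations, and $\rho\iota$ is the identity by Lemma \ref{functional}. In particular, $\iota$ is injective.

Now let $A=\Lambda\oplus J$ be a finite $\Lambda$-algebra, where $J$ is an ideal with $J^{N+1}=0$. Filter $A$ by the powers of $J$. Let $V$ be a filtered module which is also an $A$-module with $JV_i\subseteq V_{i+1}$ for all $i$. Since $t$ is central, the rule
\[(a\otimes b)(v\otimes b')=av\otimes bb'\]
respects the defining relations in each variable. It makes $\widehat A$ an algebra and $\widehat V$ an $\widehat A$-module. The map $\iota:A\to\widehat A$ is an embedding of algebras, by which we identify $A$ with its image, and $\iota:V\to\widehat V$ is $A$-linear.

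Let $I_j\subseteq\widehat A$ be spanned by the elements $a\otimes b$ in which $b$ is a word containing $x_j$. Put $I=I_1+\dots+I_n$ and $U(A)=1+I$.

\begin{prop}\label{embed}
$U(A)$ is a finite $p$-group, and is the product of $n$ abelian normal subgroups of exponent dividing $e$. It contains $1+J$, and $\Z(1+J)\le\Z(U(A))$.
\end{prop}

\begin{proof}
Each $I_j$ is an ideal with $I_j^2=0$. Hence $I^{n+1}=0$, and $1+I$ is a finite $p$-group. The subgroup $1+I_j$ is normal and is isomorphic to the additive group of $I_j$. If $s,s'$ lie in ideals $L,L'\subseteq I$, then
\[1+s+s'=(1+s)\big(1+(1+s)^{-1}s'\big)\in(1+L)(1+L').\]
So $U(A)=(1+I_1)\cdots(1+I_n)$. For $a\in J$ we have $a\otimes1=a\otimes t\in I$, and therefore $1+J\le U(A)$. An element $z\in\Z(1+J)$ is central in $A$, so $z\otimes1$ commutes with every $a\otimes b$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We take $e=p$ throughout. We construct groups $G_1,G_2\ge H$, both satisfying (i), such that $G_1$ satisfies (ii) and $G_2$ satisfies (iii). Then $G=G_1\times G_2$, with $H$ embedded diagonally, has all three properties.

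Let $E$ be a Schur cover of $H$, with kernel $Z$. Let $A=\F_p[E]$, let $J$ be its augmentation ideal, and choose $N$ with $J^{N+1}=0$. By Proposition \ref{embed}, $E\le U(A)$ and $Z$ is central in $U(A)$. Put $G_1=U(A)/Z$, which contains $E/Z=H$ and satisfies (i). The transgression for $E$ is the composite
\[\Hom(Z,D)\xrightarrow{\ \tra\ }\Ho^2(G_1,D)\xrightarrow{\ \res\ }\Ho^2(H,D).\]
As $D$ is divisible, $\Ho^2(H,D)\cong\Hom(\Ho_2(H,\mathbb{Z}),D)$. The composite is dual to the isomorphism $\Ho_2(H,\mathbb{Z})\to Z$ defined by the cover, and is therefore bijective. This proves (ii) for $G_1$.

Next let $A=\F_p[H]$, with augmentation ideal $J$, and choose $L\ge1$ with $J^L=0$. The algebra $\Ho^*(H,\F_p)$ is finitely generated \cite{Ev}, say in degrees at most $s_0$, where $s_0\ge1$. Take $N=s_0L$ and $G_2=U(A)$. Restriction is a ring homomorphism, so it is enough to extend each class $\xi\in\Ho^s(H,\F_p)$ with $1\le s\le s_0$.

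Represent $\xi$ as the Yoneda product of short exact sequences of finite $A$-modules
\begin{equation}\label{ses}
0\to K^{j-1}\to V^j\to K^j\to0\qquad(1\le j\le s),
\end{equation}
where $K^0=K^s=\F_p$. Filter $K^j$ by $K^j_i=J^{\,i-(s-j)L}K^j$, with the convention that $J^r=A$ for $r\le0$. Put $i_j=(s-j+1)L$. Then $K^j_i=0$ for $i\ge i_j$, and $K^{j-1}_i=K^{j-1}$ for $i\le i_j$. Let $V^j_i$ be the preimage of $K^j_i$ for $i\le i_j$, and let $V^j_i=K^{j-1}_i$ for $i\ge i_j$. The two definitions agree at $i=i_j$. All these filtrations vanish for $i>N$, we have $JV^j_i\subseteq V^j_{i+1}$, and
\[0\to K^{j-1}_i\to V^j_i\to K^j_i\to0\]
is exact for every $i$. By lifting a basis of $K^j$ adapted to its filtration, we see that \eqref{ses} splits as a sequence of filtered vector spaces. Our additive functor therefore turns it into an exact sequence of $\widehat A$-modules, and so of $G_2$-modules,
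\[0\to\widehat{K^{j-1}}\to\widehat{V^j}\to\widehat{K^j}\to0.\]

Since $J$ kills $K^0$ and $K^s$, the group $G_2$ acts trivially on $\widehat{K^0}$ and $\widehat{K^s}$. Since $K^s_1=0$, the map $\iota:\F_p=K^s\to\widehat{K^s}$ is an isomorphism. So the new sequences define a class $\widehat\xi\in\Ho^s(G_2,\widehat{K^0})$. The maps $\iota$ form a morphism of Yoneda extensions over $H$, whence $\res\widehat\xi=\iota_*\xi$. The map $\rho:\widehat{K^0}\to K^0=\F_p$ is a homomorphism of trivial $G_2$-modules, and
\[\res(\rho_*\widehat\xi\,)=\rho_*\iota_*\xi=\xi.\]
This proves (iii) for $G_2$.
\end{proof}

We turn to the upper bounds, and treat the upper central series first.

\begin{prop}\label{baer}
Let $W\le\Z_c(G)$ be normal in $G$, where $c\ge1$, and put $Q=G/W$. If $m$ is admissible for each of $\gamma_1(Q),\dots,\gamma_c(Q)$, then $\gamma_{c+1}(G)^m=1$. In particular, $\exp\M^{(c)}(Q)$ divides $m$.
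\end{prop}

\begin{proof}
Put $W_0=W$ and $W_i=[W_{i-1},G]$. We prove that $\gamma_{i+1}(G)^m\le W_i$ for $0\le i\le c$. This suffices, since $W_c=1$. The case $i=0$ holds because $\exp Q$ divides $m$.

Let $i\ge1$ and work modulo $W_i$. The three subgroups lemma gives $[W,\gamma_i(G)]\le W_i$. So $\gamma_i(G)$ becomes a central extension of $\gamma_i(Q)$, and the $m$-th power map is a homomorphism on it. By induction its values lie in $W_{i-1}$, which is now central in $G$. Hence $[a,g]^m=a^{-m}(a^m)^g=1$ for $a\in\gamma_i(G)$ and $g\in G$, and the homomorphism kills $\gamma_{i+1}(G)$.

For the last assertion, write $Q=F/R$ and take $G=F/[R,{}_cF]$.
\end{proof}

\begin{lemma}\label{class}
Let $p$ be odd, let $q$ be a power of $p$, and let $s\ge0$. If $Y^q\le\Z(Y)$ and $Y$ is nilpotent of class $k\le(p-1)^{s+1}$, then $y\mapsto y^{qp^s}$ is a homomorphism on $Y$.
\end{lemma}

\begin{proof}
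We use induction on $k$, for all $s$ at once, and may assume that $k\ge2$. Let $2\le i\le k$, and let $p^j$ be the largest power of $p$ dividing $i$. Then $j\le s$ and $i-1\ge(p-1)^j$. Put $r=qp^{s-j}$. By \eqref{HP}, it suffices to show that $\gamma_i(Y)^r=1$.

Let $a\in\gamma_{i-1}(Y)$ and $T=\gen a\gamma_i(Y)$. Since $T'=[T,\gamma_i(Y)]$, we have $\gamma_h(T)\le\gamma_{h(i-1)+1}(Y)$ for $h\ge2$. So the class of $T$ is at most $(k-1)/(i-1)$. This is less than $k$ and at most $(p-1)^{s-j+1}$. By induction, the $r$-th power map is a homomorphism on $T$, and in particular on $\gamma_i(Y)$. For $y\in Y$ we have $a^y\in T$, and so $[a,y]^r=a^{-r}(a^r)^y=1$. These commutators generate $\gamma_i(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The general assertions follow from Proposition \ref{baer} and Lemma \ref{basic}(v). For (i), a central extension of a subgroup of $Q$ has class at most $k+1$, and $k+1\le(p-1)^{s+1}$ for $s=\lfloor\log_{p-1}k\rfloor$. So Lemma \ref{class} applies.

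For (ii), let $Q=P_0\ge\dots\ge P_l=1$ be the given series of normal subgroups, with $P_i=1$ for $i>l$. Let $Q^{(j)}$ be the terms of the derived series, and put
\[Q_r=\prod_{i+j=r}\big(P_i\cap Q^{(j)}\big).\]
These are normal subgroups, and $Q=Q_0\ge Q_1\ge\dots\ge Q_{l+d-1}=1$. Suppose that $i+j=i'+j'=r$ and $i\ge i'$. Then $j'\ge j$, and so
\[[P_i\cap Q^{(j)},P_{i'}\cap Q^{(j')}]\le P_i\cap Q^{(j+1)},\qquad
(P_i\cap Q^{(j)})^p\le P_{i+1}\cap Q^{(j)}.\]
Thus every $Q_r/Q_{r+1}$ is elementary abelian. Parts (iii) and (iv) of Lemma \ref{basic} now give (ii).
\end{proof}

Two more lemmas are needed for Theorem B.

\begin{lemma}\label{product}
Let $G$ be a group of exponent $q$ which is the product of normal subgroups $H_1,\dots,H_n$. If $m$ is admissible for every $H_i$, then $mq$ is admissible for $G$.
\end{lemma}

\begin{proof}
Let $X$ be a central extension of $G$, and let $Y_i$ be the preimage of $H_i$. For $x\in X$ and $y\in Y_i$ we have
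\[(xy)^q=x^q\cdot y^{x^{q-1}}\cdots y^xy.\]
Here $x^q$ is central, and the $m$-th power map is a homomorphism $Y_i\to\Z(X)$. Hence $(xy)^{mq}=x^{mq}y^{mq}$. Every element of $X$ is a product of elements of the $Y_i$, so the same identity holds for all $y\in X$.
\end{proof}

\begin{lemma}\label{generated}
Let $X$ be a finite $p$-group of class at most $k$, and let $m$ be a power of $p$. Suppose that $\gamma_i(X)$ is generated by elements of order dividing $m$ for every $i\ge r$. If $s\ge0$ and $rp^{s+1}>k$, then $\exp\gamma_r(X)$ divides $mp^s$.
\end{lemma}

\begin{proof}
We use downward induction on $r$, for all $s$ at once, the case $r>k$ being trivial. Apply \eqref{HP} to $x,y\in\gamma_r(X)$ with $M=mp^s$. Let $i\ge2$, and let $p^j$ be the largest power of $p$ dividing $i$. We have $c_i\in\gamma_{ir}(X)$. If $j>s$, then $ir>k$ and $c_i=1$. If $j\le s$, then $ir\,p^{s-j+1}>k$, and by induction the order of $c_i$ divides $mp^{s-j}$, which divides $\binom Mi$. So the $M$-th power map is a homomorphism on $\gamma_r(X)$, and it kills a generating set.
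\end{proof}

\begin{proof}[Proof of Theorem B]
For $r\ge2$, the group $\gamma_r(G)$ is the product of the normal subgroups $[\gamma_{r-1}(G),H_i]\le H_i$. By Lemma \ref{product}, $m\exp G$ is therefore admissible for $\gamma_r(G)$ for every $r\ge1$. Assertion (i) follows from Proposition \ref{baer}.

In (ii), $m$ is a power of $p$ by Lemma \ref{basic}(ii). Let $X$ be a Schur cover of $G$, so that $X$ has class at most $k+1$, and let $Y_i$ be the preimage of $H_i$. The $m$-th power map is a homomorphism $Y_i\to\Z(X)$, so $[X,Y_i]^m=1$. For $r\ge2$, it follows that $\gamma_r(X)=\prod_i[\gamma_{r-1}(X),Y_i]$ is generated by elements of order dividing $m$. Put $s=\lfloor\log_p((k+1)/2)\rfloor$. Then $2p^{s+1}>k+1$, and Lemma \ref{generated} shows that $\exp X'$ divides $mp^s$. Since $\M(G)$ embeds in $X'$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
By Fitting's theorem, a product of $n$ abelian normal subgroups has class at most $n$. So the upper bounds follow from Theorem B(ii) and Lemma \ref{basic}(iii).

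For the lower bound, let $r$ be a power of $p$, possibly $1$, with $n\ge4r-1$. We show that $\mu(n,e)\ge er$. Let $\Gamma$ be the free nilpotent group of class $2$ on $x,y$, and put $z=[x,y]$. Let $\mathfrak a$ be the augmentation ideal of $\Lambda[\Gamma]$. Take $N=2r$, $A=\Lambda[\Gamma]/\mathfrak a^{N+1}$ and $J=\mathfrak a/\mathfrak a^{N+1}$. The algebra $A$ is finite, and $n\ge2N-1$.

Define a linear map $\tau:\Lambda[\Gamma]\to\Lambda$ by $\tau(x^ay^bz^h)=\binom hr$. For $g_0,\dots,g_N\in\Gamma$ and $\varepsilon\in\{0,1\}^{N+1}$, the exponent $h(\varepsilon)$ of $z$ in the normal form of $g_0^{\varepsilon_0}\cdots g_N^{\varepsilon_N}$ is a polynomial of degree at most $2$ in $\varepsilon$. So $\binom{h(\varepsilon)}r$ has degree at most $N$, and
\[\tau\big((1-g_0)\cdots(1-g_N)\big)=\sum_\varepsilon(-1)^{\varepsilon_0+\dots+\varepsilon_N}\binom{h(\varepsilon)}r=0.\]
Thus $\tau$ is defined on $A$. Now $\tau(1)=0$, while $\tau(z^{er/p})=\binom{er/p}r$ is not divisible by $e$. Hence the image $\bar z$ of $z$ in the $p$-group $1+J$ has order at least $er$.

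The element $\bar z$ is a commutator in $1+J$ and is central there. By Proposition \ref{embed}, it lies in $U(A)'\cap\Z(U(A))$. So $U(A)/\gen{\bar z}$ is a product of $n$ abelian normal subgroups of exponent dividing $e$, and its multiplier has exponent at least $er$.
\end{proof}

\section{Examples}

The following examples show how far the statements above can be strengthened. In the first three, $p$ is odd.

\medskip
\noindent{\bf Example 1.} Divisibility of $D$ is needed in Theorem A. Let $H$ be cyclic of order $p^2$, so that $\Ho^2(H,\mathbb{Z})$ is cyclic of order $p^2$. If $G$ is a product of elementary abelian normal subgroups, then $\Ho^2(G,\mathbb{Z})\cong\Hom(G,\mathbb{Q}/\mathbb{Z})$ is elementary abelian, and restriction cannot be onto.

The number of factors cannot be bounded either. If $H$ is the direct product of two cyclic groups of order $p^{a+1}$, then $\M(H)$ has exponent $p^{a+1}$. By Theorem B(ii), any $G$ as in Theorem A needs at least $2p^a-1$ factors.

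\medskip
The next example shows that the factor $\exp G$ in Theorem B(i) has the right size.

\medskip
\noindent{\bf Example 2.} Let $p\ge5$ and $n=4p^a-1$. By Corollary \ref{exact}, there is a product $G$ of $n$ elementary abelian normal subgroups with $\exp\M(G)=p^{a+1}$. Each $\gamma_i(G)$ is generated by elements of order dividing $p$, and $G$ has class at most $n<p^{a+1}$. So Lemma \ref{generated}, with $r=1$, gives $\exp G\le p^{a+1}$. Together with Theorem B(i), this yields
\[\exp G\le\exp\M(G)\le p\exp G,\]
and both exponents tend to infinity with $a$.

\medskip
\noindent{\bf Example 3.} The upper unitriangular group of degree $r\ge2$ over a finite field of characteristic $p$ is the product of $r-1$ elementary abelian normal subgroups. The $i$-th of them consists of the matrices whose off-diagonal entries lie in the first $i$ rows and the last $r-i$ columns. Every quotient $G$ of this group is again such a product. Hence $\exp\M^{(c)}(G)$ divides $p\exp G$, whatever $r$, $c$ and the field are.

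\medskip
We end with an example concerning Theorem C.

\medskip
\noindent{\bf Example 4.} Let $q$ be odd, and let $Q$ be the direct product of two cyclic groups of order $q$. Then $u(Q)=q$. If $F$ is free of rank $2$, then
\[\M^{(c)}(Q)\cong\gamma_{c+1}(F)/\gamma_{c+1}(F)^q\gamma_{c+2}(F),\]
which has exponent $q$. So the bound $u(Q)$ is attained for every $c$.

On the other hand, $u(Q)$ cannot be replaced by a function of $\exp\M(Q)$. If $G$ is dihedral of order $2^{c+r+1}$ with $r\ge2$, then $G/\Z_c(G)$ is dihedral of order $2^{r+1}$ and has multiplier of order $2$, while $\gamma_{c+1}(G)$ is cyclic of order $2^r$.

\end{document}
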